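\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Weighted Hankel matrices commuting with a Jacobi matrix]{Weighted Hankel matrices commuting with a Jacobi matrix: classification and spectral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35; 47B36; 47A10; 33C45; 33D45}
\keywords{weighted Hankel matrix, Jacobi matrix, commutator method, spectral representation, Askey scheme}

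\begin{abstract}
We classify the pairs formed by a Jacobi matrix and a commuting weighted Hankel matrix of infinite rank, with no assumption on the form of their entries. Every such pair belongs to one of four finite-dimensional families, and the degrees in these families are optimal. As an application, we find all weighted Hankel matrices of infinite rank with square summable columns that commute with a Jacobi matrix from the Askey scheme, together with their spectral representations. We also diagonalize a new two-parameter family associated with the continuous dual $q$-Hahn polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The spectral representation of the Hilbert matrix $1/(m+n+1)$ is due to Rosenblum~\cite{ros}. One way to obtain it starts from the fact that this matrix commutes with a tridiagonal one~\cite{gru82}. The same idea, known as the commutator method, works for a number of \emph{weighted Hankel matrices}
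\begin{equation}\label{eq:H}
 \cH_{m,n}=w_mw_nh_{m+n},\qquad w_n\neq0,\quad m,n\in\N_0.
\end{equation}
Kalvoda and \v{S}\v{t}ov\'\i\v{c}ek~\cite{ks} diagonalized a three-parameter family by means of the continuous dual Hahn polynomials. \v{S}tampach and \v{S}\v{t}ov\'\i\v{c}ek~\cite{ss19} diagonalized further matrices using the Meixner--Pollaczek, Laguerre, Meixner, Hermite and dual Hahn polynomials. They later added examples related to the Stieltjes--Carlitz~\cite{ss21} and Al-Salam--Chihara~\cite{ss22} polynomials.

In these works the Jacobi matrix has a prescribed form and the weights are chosen to fit it. A completeness result is known for $w_n=1$: the Hankel matrices commuting with Jacobi matrices from the Askey scheme are determined in~\cite{ss20}. The introduction of that paper asks which Jacobi matrices commute with a nontrivial Hankel matrix in general, and describes the problem as out of reach. Related classifications exist for finite Toeplitz matrices~\cite{gru81}, for finite convolution operators~\cite{gh}, and for two-diagonal operators symmetric with respect to a moment functional~\cite{zhe}.

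We solve this problem for matrices of infinite rank, with arbitrary weights. This allows us to replace the semi-infinite examples of~\cite{ss19} by a complete list for the whole Askey scheme. The classification also contains pairs whose commutation relation does not reduce to a single recurrence. They include an explicitly diagonalizable $q$-deformation of the matrix from~\cite[Thm.~1]{ss19}. Finite matrices and matrices of finite rank are not treated.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} develops the algebraic tools, and Section~\ref{sec:proofs} contains the proofs. Two integral formulas are recorded in Section~\ref{sec:conseq}.

\section{Main results}\label{sec:main}

Throughout, $\cH$ is a real matrix~\eqref{eq:H} with real weights. Further, $\cJ$ is a real Jacobi matrix with $\cJ_{n,n}=b_n$ and $\cJ_{n,n+1}=\cJ_{n+1,n}=a_n\neq0$. Put $u_0:=0$ and
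\[
 u_{n+1}:=\frac{a_nw_n}{w_{n+1}},\quad \kappa_n:=\frac{a_nw_{n+1}}{w_n},\quad
 v_n:=(u_n,b_n,\kappa_n),\quad \eta_s:=(h_{s-1},h_s,h_{s+1}).
\]
Then
\begin{equation}\label{eq:pos}
 u_0=0,\qquad u_{n+1}\kappa_n=a_n^2>0.
\end{equation}
Conversely, a real sequence $v$ with $u_0=0$ and $u_{n+1}\kappa_n>0$ determines $\cJ$ up to the signs of the $a_n$, and then the weights up to a common factor. As in~\cite[Lem.~9]{ss19}, the equality $\cH\cJ=\cJ\cH$ is equivalent to
\begin{equation}\label{eq:comm}
 (v_m-v_n)\cdot\eta_{m+n}=0,\qquad m>n\geq0,
\end{equation}
where the dot is the bilinear product in $\C^3$. The case $n=0$ is the descending recurrence
\begin{equation}\label{eq:desc}
 u_sh_{s-1}+(b_s-b_0)h_s+(\kappa_s-\kappa_0)h_{s+1}=0,\qquad s\geq1.
\end{equation}

\begin{thm}\label{thm:form}
Suppose that $\cH$ has infinite rank and commutes with $\cJ$. Then one of the following holds for all $n\in\N_0$, with coefficients in $\C^3$ and with $q\in\C\setminus\{0\}$ not a root of unity.
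\begin{enumerate}[{\upshape i)}]
\item $v_n$ is a polynomial in $n$ of degree at most $4$.
\item On each parity class, $v_n$ is a polynomial in $n$ of degree at most $2$.
\item $v_n=c_{-2}q^{-2n}+c_{-1}q^{-n}+c_0+c_1q^n+c_2q^{2n}$.
\item On each parity class, $v_n$ is of the form $c_{-1}q^{-n}+c_0+c_1q^n$.
\end{enumerate}
\end{thm}

\begin{rem}
No case can be omitted and no degree can be lowered, as one checks from~\eqref{eq:comm}. For i), the Hilbert matrix commutes with the Jacobi matrix given by
\[
 a_n=(n+1)^4,\qquad b_n=-2(n+\tfrac12)^4-(n+\tfrac12)^2.
\]
Case iii) is realized in Theorem~\ref{thm:q}. For ii) and iv), take $h_{2k+1}=0$ and, respectively,
\begin{align*}
 v_n&=(n^2,(-1)^n,n+1), & h_{2k}&=(-1)^k(2k-1)!!,\\
 v_n&=(1-q^n,(-1)^n,q^{-n}), & h_{2k}&=(-1)^kq^{k^2},\quad 0<q<1.
\end{align*}
The rank assumption cannot be dropped either. Every $\cJ$ commutes with the matrix $(w_mw_n)$ if $w$ is a formal eigenvector of $\cJ$.
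\end{rem}

The next theorem completes the classification by finding all $h$ for a given $v$. We extend $v$ to $\Z$ by its formula. We put $z=s$ in the cases i), ii) and $z=q^s$ in the cases iii), iv). If the points $v_n$ are collinear, then~\eqref{eq:desc} is a recurrence with constant coefficients and $\cH$ has finite rank.

\begin{thm}\label{thm:h}
Let $v$ be as in one of the cases of Theorem~\ref{thm:form}. Suppose that it satisfies~\eqref{eq:pos} and that the points $v_n$ are not collinear.
\begin{enumerate}[{\upshape a)}]
\item If $v_n$ has one of the forms
\[
 c_0+c_1n+c_2n^2,\qquad c_0+(-1)^n(c_1+c_2n),\qquad c_0+c_1q^n+c_2q^{-n},
\]
then $h$ solves~\eqref{eq:comm} if and only if it solves~\eqref{eq:desc}.
\item Otherwise~\eqref{eq:comm} determines $h$ up to a factor. A nonzero solution exists if and only if there is a nowhere vanishing function $\xi:\Z\to\C^3$, polynomial in $z$ on each parity class, such that $(\xi_1,\xi_2)$ vanishes identically on neither class and
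\begin{equation}\label{eq:xi}
 (v_m-v_{s-m})\cdot\xi(s)=0,\qquad \xi_2(s)\xi_2(s+1)=\xi_3(s)\xi_1(s+1)
\end{equation}
for all $m,s\in\Z$. In that case $\eta_s\in\C\,\xi(s)$ for all $s\geq1$.
\end{enumerate}
\end{thm}

The proof computes the only candidate for $\xi$ from $v$ by a vector product. Hence the condition in b) amounts to finitely many polynomial identities in $z$; we do not list their solutions. Imposing $u_{n+1}=\kappa_n=a_n$ in Theorems~\ref{thm:form} and~\ref{thm:h} answers the question of~\cite{ss20} for Hankel matrices of infinite rank.

We turn to spectral representations. A symmetric matrix with columns in $\ell^2(\N_0)$ is called \emph{proper} if it is essentially self-adjoint on the finitely supported sequences. The resulting operators are denoted by $H$ and $J$. By the Askey scheme we mean its nine infinite families: Wilson, continuous dual Hahn, continuous Hahn, Jacobi, Meixner--Pollaczek, Meixner, Laguerre, Charlier and Hermite, with parameters as in~\cite[Chp.~9]{kls}. Put $\epsilon_n:=(-1)^{\lfloor n/2\rfloor}$.

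\begin{thm}\label{thm:askey}
Let $\cJ$ belong to the Askey scheme. Let $\cH$ have infinite rank and columns in $\ell^2(\N_0)$, and let it commute with $\cJ$. Up to an affine change of $\cJ$, a constant multiple of $\cH$, and conjugation of both by a diagonal matrix with entries $\pm1$, the pair is one of the following. In each case $\cH$ is proper and $H=f(J)$.
\begin{enumerate}[{\upshape i)}]
\item $b_n=n$ and $a_n=-k\sqrt{(n+1)(n+\alpha)}$, where $0<k<1$ and $\alpha>0$,
\[
 w_n=\frac{1}{\sqrt{n!\,(\alpha)_n}},\qquad h_s=k^s(\alpha)_s,\qquad f(x)=k^{-\alpha}e^{-\phi(2x+\alpha)}.
\]
Here $\phi=\arccos(1/(2k))/\sqrt{4k^2-1}$, continued analytically to $k\leq1/2$.
\item $b_n=n(n+\alpha-1)+(n+\beta)(n+\gamma)$ and $a_n=-\sqrt{(n+1)(n+\alpha)(n+\beta)(n+\gamma)}$, where $\alpha>0$, the numbers $\beta,\gamma$ are positive or complex conjugate, and $2\delta:=\beta+\gamma-\alpha>0$,
\[
 w_n=\sqrt{\frac{(\beta)_n(\gamma)_n}{n!\,(\alpha)_n}},\quad h_s=\frac{(\alpha)_s}{(\beta+\gamma)_s},\quad
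 f(\delta^2+x^2)=\frac{\Gamma(\beta+\gamma)\Gamma(\delta+\ii x)\Gamma(\delta-\ii x)}{\Gamma(2\delta)\Gamma(\beta)\Gamma(\gamma)}.
\]
\item $b_n=0$, $a_n=\sqrt{(n+1)/2}$, $h_{2k+1}=0$,
\[
 w_n=\frac{\epsilon_n}{\sqrt{n!}},\qquad h_{2k}=\Gamma(k+\tfrac12),\qquad f(x)=\sqrt{2\pi}\,e^{-x^2}.
\]
\item $b_n=0$, $a_n=\frac12\sqrt{(n+1)(n+2\lambda)}$ with $\lambda>0$, $h_{2k+1}=0$,
\[
 w_n=\epsilon_n\sqrt{\frac{\Gamma(n+2\lambda)}{n!}},\quad h_{2k}=\frac{\Gamma(k+\frac12)}{\Gamma(k+2\lambda+\frac12)},\quad
 f(x)=\frac{2^{2\lambda-1}}{\Gamma(2\lambda)}|\Gamma(\lambda+\ii x)|^2.
\]
\item $\cJ$ is as in {\upshape iv)}, $h_{2k+1}=0$,
\[
 w_n=\epsilon_n\sqrt{\frac{(\frac12)_{\lceil n/2\rceil}(\lambda+\frac12)_{\lfloor n/2\rfloor}}{\lfloor n/2\rfloor!\,(\lambda)_{\lceil n/2\rceil}}},\quad
 h_{2k}=\frac{\lambda}{k+\lambda},\quad
 f(x)=\frac{\sqrt\pi\,\Gamma(\lambda+1)}{\Gamma(\lambda+\frac12)\cosh(\pi x)}.
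\]
\end{enumerate}
\end{thm}

The representations in i), iv) and iii) are Theorems~1, 2 and~5 of~\cite{ss19}. Case ii) with real parameters is treated in~\cite{ks}, and v) is, up to signs and a factor, one of the direct sums considered there. The new assertion is that nothing else occurs.

The last result is an instance of Theorem~\ref{thm:h}~b). We use the standard $q$-Pochhammer symbols~\cite{kls}.

\begin{thm}\label{thm:q}
Let $0<q<1$. Let $\alpha,\beta<q^{-1/2}$ be real with $\alpha\beta<1$, or let $\beta=\bar\alpha$ with $|\alpha|<1$. Put $d_n:=(q,\alpha\beta,\alpha\sqrt q,\beta\sqrt q;q)_n$ and $C:=1/(\alpha\sqrt q,\beta\sqrt q;q)_\infty$. The weighted Hankel matrix
\begin{equation}\label{eq:Hq}
 \cH_{m,n}=\frac{q^{(m-n)^2/2}\,(\alpha\beta;q)_{m+n}}{\sqrt{d_md_n}}
\end{equation}
determines a bounded operator, and
\[
 H=C\prod_{k=0}^\infty\bigl(1+q^{2k+1}-q^{k+1/2}J\bigr).
\]
Here $J$ is the Jacobi operator of the continuous dual $q$-Hahn polynomials with parameters $\alpha,\beta,\sqrt q$, namely
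\[
 a_n=-\sqrt{d_{n+1}/d_n},\qquad
 b_n=q^{n-1/2}\bigl((\alpha+\sqrt q)(\beta+\sqrt q)-\alpha\beta(1+q)q^{n}\bigr).
\]
Consequently, the spectrum of $H$ is simple. It consists of the absolutely continuous part
$C\,[(\sqrt q;q)_\infty^2,(-\sqrt q;q)_\infty^2]$ and the eigenvalues
\[
 C\,(tq^{j+1/2},t^{-1}q^{1/2-j};q)_\infty,\qquad t\in\{\alpha,\beta\},\quad j\in\N_0,\quad |t|q^j>1.
\]
\end{thm}

\begin{rem}
For $\alpha=-\sqrt q$ and $\beta<0$, the matrix~\eqref{eq:Hq} is the one diagonalized in~\cite[Thm.~6]{ss22}, by means of a different Jacobi matrix. If $\alpha\beta=q^\nu$ and $\alpha\to\alpha_0\neq0,1$ as $q\to1$, the entries~\eqref{eq:Hq} tend to
\[
 \frac{k^{m+n}(\nu)_{m+n}}{\sqrt{m!\,n!\,(\nu)_m(\nu)_n}},\qquad k^{-2}=2-\alpha_0-\alpha_0^{-1}.
\]
All three regimes of~\cite[Thm.~1]{ss19} arise in this way: $k\leq1/2$ for $\alpha_0<0$, and $k\geq1/2$ for $|\alpha_0|=1$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

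We say that a sequence has infinite rank if its Hankel matrix does. By Kronecker's theorem, this means that it satisfies no nontrivial linear recurrence with constant coefficients for all large indices. In this section $h$ has infinite rank and solves~\eqref{eq:comm}.

\subsection{Reduction to exponential polynomials}

\begin{lem}\label{lem:span}
For all large $s$, the vectors $\eta_s,\dots,\eta_{s+3}$ span $\C^3$.
\end{lem}

\begin{proof}
On $\C[x]$, define $L(x^n):=h_n$ and $Tx^n:=u_nx^{n-1}+b_nx^n+\kappa_nx^{n+1}$. Then~\eqref{eq:comm} says that $L(g\,Tf)=L(f\,Tg)$ for all polynomials $f,g$. Let $\deg g\leq2$ and $g(0)\neq0$, and put $y_t:=L(x^tg)$. Taking $f=x^mg$ with $m\geq1$, we see that $g(0)u_my_{m-1}$ is a linear combination of $y_m,\dots,y_{m+3}$. So if four consecutive terms of $y$ vanish, all earlier terms vanish too.

Suppose that $c\neq0$ and $c\cdot\eta_t=0$ for $s\leq t\leq s+3$. Writing $c_1+c_2x+c_3x^2=x^jg(x)$ with $g(0)\neq0$, we have $c\cdot\eta_t=y_{t-1+j}$. Hence $c\cdot\eta_t=0$ for $1\leq t\leq s$. This is impossible for large $s$, because the vectors $\eta_1,\eta_2,\dots$ span $\C^3$.
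\end{proof}

\begin{lem}\label{lem:exp}
There are a finite set $Q\subset\C\setminus\{0\}$ and nonzero vector polynomials $p_\omega$ such that $v_n=\sum_{\omega\in Q}p_\omega(n)\omega^n$ for all $n\geq0$. For all large $s$ and all $m\in\Z$,
\begin{equation}\label{eq:ext}
 (v_m-v_{s-m})\cdot\eta_s=0,\qquad \omega^sp_\omega(m)\cdot\eta_s=p_{1/\omega}(s-m)\cdot\eta_s,
\end{equation}
where $p_\omega:=0$ for $\omega\notin Q$.
\end{lem}

\begin{proof}
Fix a large $s$. For $k\geq0$, $0\leq m\leq s$ and $0\leq j\leq3$, equation~\eqref{eq:comm} gives
\[
 v_{m+k}\cdot\eta_{s+k+j}=v_{s+j-m}\cdot\eta_{s+k+j}.
\]
By Lemma~\ref{lem:span}, each coordinate of $v_{m+k}$ is therefore a linear combination of the twelve coordinates of $v_{s-m},\dots,v_{s+3-m}$, with coefficients independent of $m$. As $s$ is arbitrarily large, the Hankel matrix of each coordinate of $v$ has rank at most $12$. So $v_n$ agrees with an exponential polynomial $\tilde v_n$ for large $n$.

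The sequence $m\mapsto(\tilde v_m-\tilde v_{s-m})\cdot\eta_s$ satisfies a reversible linear recurrence independent of $s$. For large $s$ it vanishes on a long interval, hence on $\Z$. Comparison with~\eqref{eq:comm} gives $(v_m-\tilde v_m)\cdot\eta_s=0$ for fixed $m\geq0$ and all large $s$, so $v=\tilde v$. The second identity in~\eqref{eq:ext} is the coefficient of $\omega^m$ in the first.
\end{proof}

\subsection{A bound on the degree}

Let $R:=\C[x,x^{-1}]$. For a sequence $y$, extended by zero to negative indices, define a bilinear form on $R$ by $\langle x^m,x^n\rangle_y:=y_{m+n}$. Consider operators
\[
 Px^m=\sum_{i\in I}p_i(m)x^{m+i},
\]
where $I\subset\Z$ is finite and the $p_i$ are polynomials. We call $p_i$ the \emph{diagonals} of $P$ and $\max_i\deg p_i$ its \emph{order}. Orders add under composition. We say that $P$ is \emph{$y$-symmetric} if $\langle Px^m,x^n\rangle_y=\langle x^m,Px^n\rangle_y$ for all $m,n\in\Z$ with $m+n$ large.

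\begin{lem}\label{lem:order}
If $y$ has infinite rank and $P$ is $y$-symmetric, then the order $D$ of $P$ is at most $2|I|$.
\end{lem}

\begin{proof}
Let $V$ be the span of the $p_i$, and put $f_s:=\sum_iy_{s+i}\,p_i$. For large $s$, the polynomial $f_s$ is even about $s/2$. Since $y$ has infinite rank, every tail of the sequence $(f_s)$ spans $V$. Hence $\deg f_s=D$ for infinitely many $s$, and $D$ is even.

Suppose that $D>2|I|$. For $1\leq k\leq D/2$, let $V_k$ be the space of derivatives of order $D-2k+1$ of the elements of $V$. Its dimension is positive and nondecreasing in $k$, and $\dim V_{D/2}<D/2$. Take the least $k$ with $\dim V_k\leq k$. Then $\dim V_k=k$, so $V_k$ has a basis $g_1,\dots,g_k$ with degrees $e_1<\dots<e_k=2k-1$. For $1\leq l<k$, the inequality $\dim V_l>l$ gives $e_{k-l}\geq2(k-l)$. Thus $e_i\geq2i-2$ for all $i$.

By~\cite[Cor.~2]{gv}, the determinant $\det\binom{e_i}{f_j}$ is positive for increasing sequences of integers with $0\leq f_i\leq e_i$. Looking at leading terms, we conclude that the polynomial
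\[
 \Delta(t):=\det\bigl(g_i^{(2j-2)}(t)\bigr)_{i,j=1}^k
\]
is not zero. But for infinitely many $s$, the polynomial $f_s^{(D-2k+1)}$ is a nonzero element of $V_k$ whose derivatives of even order all vanish at $s/2$. Then $\Delta(s/2)=0$ for these $s$, a contradiction.
\end{proof}

\subsection{Lattices of sequences}

Let $\mathscr S$ be the space of complex sequences modulo the finitely supported ones. It is an $R$-module, with $(xy)_s:=y_{s+1}$, and $Fh\neq0$ for all nonzero $F\in R$. We identify $G\in\C^3$ with $G_1x^{-1}+G_2+G_3x\in R$, so that $G\cdot\eta_s=(Gh)_s$. Let $\sigma_\omega$ and $\theta$ denote multiplication by $\omega^s$ and by $s$. These operators commute, and
\[
 \sigma_\omega F(x)=F(x/\omega)\sigma_\omega,\qquad \theta F(x)=F(x)\theta-xF'(x).
\]

Let $\omega\in Q$. By~\eqref{eq:ext}, the polynomials $p_\omega$ and $p_{1/\omega}$ have the same degree $d$. Write $p_\omega(m)=Gm^d+Em^{d-1}+\cdots$ and $p_{1/\omega}(m)=G^*m^d+E^*m^{d-1}+\cdots$. The two highest powers of $m$ in~\eqref{eq:ext} give
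\begin{align}
 G(x/\omega)\,\sigma_\omega h&=(-1)^dG^*h,\label{eq:top}\\
 E(x/\omega)\,\sigma_\omega h&=(-1)^{d-1}(d\,\theta G^*h+E^*h)\qquad\text{if }d\geq1.\label{eq:next}
\end{align}
In particular, $Q=Q^{-1}$, and $\deg p_1$ is even if $p_1\neq0$.

Let $\Omega$ be the multiplicative group generated by $Q$, and put $M_\omega:=R\sigma_\omega h$ for $\omega\in\Omega$. By~\eqref{eq:top}, any two of these free modules have a nonzero intersection. A subscript $c\in\C\setminus\{0\}$ will denote localization at the ideal $(x-c)$. The operator $\theta$ acts on $\mathscr S_c$, and $\sigma_\omega$ maps $\mathscr S_c$ onto $\mathscr S_{\omega c}$.

A \emph{lattice at $c$} is a free $R_c$-submodule of $\mathscr S_c$ of rank one that meets $M_{1,c}$ nontrivially. For two lattices put $\ell(K,K'):=\dim K/(K\cap K')$. This number is finite and satisfies the triangle inequality. Since $G^*h\in M_1\cap M_\omega$ and $\dim R/(G^*)\leq2$, we have, for $\omega\in Q$ and every $c$,
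\begin{equation}\label{eq:two}
 \sum_{\rho\in\Omega}\ell(M_{\rho,c},M_{\rho\omega,c})=\sum_{\rho\in\Omega}\ell(M_{1,c/\rho},M_{\omega,c/\rho})\leq2.
\end{equation}

\begin{lem}\label{lem:lattice}
\begin{enumerate}[{\upshape a)}]
\item There is at most one $\theta$-invariant lattice at $c$.
\item If $\deg p_\omega\geq1$ and $G(c/\omega)G^*(c)\neq0$, then $M_{1,c}$ is $\theta$-invariant.
\item Let $K_c$ be lattices such that $\sigma_\omega K_c=K_{\omega c}$ for all $\omega\in\Omega$ and all $c$, and $K_c=M_{1,c}$ for all but finitely many $c$. Then some $g\in\mathscr S$ generates every $K_c$, and
\[
 \sigma_\omega g=\lambda_\omega x^{k_\omega}g,\qquad \lambda_\omega\in\C\setminus\{0\},\quad k_\omega\in\Z.
\]
In $\C(x)\otimes_R\mathscr S$ we have $h=\tau g$ with $\tau\in\C(x)\setminus\{0\}$. If all $K_c$ are $\theta$-invariant, then $\theta g=Sg$ with $S\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
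a) If $K$ and $K'$ are invariant, then $x^{-1}\theta x=\theta-1$ on the finite-dimensional space $K/(K\cap K')$. Taking traces shows that this space is zero. By symmetry, $K=K'$.

b) By~\eqref{eq:top}, $M_{\omega,c}=M_{1,c}$. Then~\eqref{eq:next} gives $\theta h\in M_{1,c}$.

c) Choose a module $M$ with $M_1\subset M\subset\mathscr S$, $\dim M/M_1<\infty$, and $K_c\subset M_c$ for all $c$. The kernel $K$ of the map $M\to\bigoplus_cM_c/K_c$ has the localizations $K_c$. It is finitely generated and locally free of rank one, so $K=Rg$. A submodule of $\mathscr S$ is determined by its localizations. Hence $\sigma_\omega K=K$, and $\theta K\subset K$ under the last assumption. It remains to note that the units of $R$ are the monomials.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:form}}

The torsion subgroup of $\Omega$ is the group $\mu_N$ of $N$th roots of unity for some $N$.

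\subsubsection{The case of infinite $\Omega$}
This step is related to the rigidity theorems for series that satisfy two independent difference or differential equations, see~\cite{sing} and the references therein. We give a direct argument.

Fix $c$. By~\eqref{eq:two}, the map $\rho\mapsto M_{\rho,c}$ changes along only finitely many edges of the Cayley graph of $(\Omega,Q)$. If $\Omega$ has rank at least two, the graph has one end, so the map is constant outside a finite set. If $\Omega=\langle q\rangle\times\mu_N$, the graph has two ends, and the map takes constant values $K_c^\pm$ near them. We claim that $\Omega$ has rank one and that
\begin{equation}\label{eq:jN}
 |j|N\leq2\qquad\text{whenever }\omega=\zeta q^j\in Q,\ \zeta\in\mu_N.
\end{equation}

Suppose first that $\Omega$ has rank one and $K_c^+\neq K_c^-$ for some $c$. If $j\neq0$, each of the $|j|N$ cosets of $\langle\omega\rangle$ runs from one end to the other. For one of $\omega$ and $\omega^{-1}$, the triangle inequality shows that each coset contributes at least $1$ to~\eqref{eq:two}. This proves~\eqref{eq:jN}.

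In the remaining case, for each $c$ there is a lattice $K_c$ equal to $M_{\rho,c}$ for all but finitely many $\rho$. Clearly $\sigma_\omega K_c=K_{\omega c}$. Outside finitely many $\Omega$-orbits of points $c$, the lattice $M_{\rho,c}$ does not depend on $\rho$. On each remaining orbit, $K_{c/\rho}=M_{1,c/\rho}$ for all but finitely many $\rho$. So Lemma~\ref{lem:lattice}~c) applies.

The map $\omega\mapsto k_\omega$ is a homomorphism. If $k_\omega=0$, then $(\omega^s-\lambda_\omega)g_s=0$ for large $s$, so $\omega$ is a root of unity. Hence $\Omega=\langle q\rangle\times\mu_N$ with $k_q\neq0$. The equality $\sigma_\zeta\sigma_qg=\sigma_q\sigma_\zeta g$ gives $\zeta^{k_q}=1$ for all $\zeta\in\mu_N$, so $N$ divides $k_q$. Finally, \eqref{eq:top} and $h=\tau g$ yield
\[
 \lambda_\omega x^{k_\omega}\frac{\tau(x/\omega)}{\tau(x)}=\pm\frac{G^*(x)}{G(x/\omega)}.
\]
Comparing the orders at $x=0$, we get $|jk_q|=|k_\omega|\leq2$. This proves the claim.

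Next, suppose that some $p_\omega$ is not constant. By Lemma~\ref{lem:lattice}~b), $M_{1,c}$ is $\theta$-invariant for all but finitely many $c$. So for each $c$, the lattice $M_{\rho,c}$ is $\theta$-invariant for all but finitely many $\rho$. By Lemma~\ref{lem:lattice}~a), we are in the second case above, and $\theta g=Sg$. The equality $\theta\sigma_qg=\sigma_q\theta g$ reads $S(x)-k_q=S(x/q)$. Its constant term gives $k_q=0$, a contradiction.

Thus all $p_\omega$ are constant. Since $Q$ contains an element with $j\neq0$, the bound~\eqref{eq:jN} leaves case iii) for $N=1$ and case iv) for $N=2$.

\subsubsection{The case $\Omega=\mu_N$}
Let $d$ be the largest degree of the $p_\omega$, and let $\deg p_\omega=d$. We have $d\geq1$, since otherwise $u_N=u_0=0$. We claim that
\begin{equation}\label{eq:dN}
 dN\leq4.
\end{equation}

Regard $p_\omega(m)$ as an element of $R$, and define
\[
 Zx^m:=\omega^mp_\omega(m)x^m,\qquad Z^*x^m:=\omega^{-m}p_{1/\omega}(m)x^m.
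\]
By~\eqref{eq:ext}, $\langle Zx^m,x^n\rangle_h=\langle x^m,Z^*x^n\rangle_h$ for large $m+n$. Hence $(Z^*Z)^k$ is $h$-symmetric for every $k\geq1$. Its diagonals are polynomials indexed by $|i|\leq2k$, and its order is $2dk$.

For some residue class modulo $N$, the sequence $y$ that equals $h$ on this class and vanishes elsewhere has infinite rank. Since $y\in\sum_\rho M_\rho$, there are nonzero $F_1,F_2\in R$ with $F_1h=F_2y$. The operator $P:=F_2(Z^*Z)^kF_1$ is $y$-symmetric, because
\[
 \langle Px^m,x^n\rangle_y=\langle(Z^*Z)^kF_1x^m,F_1x^n\rangle_h
\]
for large $m+n$. It has order $2dk$, and its diagonals are indexed by an interval of length $4k+O(1)$.

For a given $m+n$, the symmetry condition involves only the diagonals from one residue class modulo $N$. So $P$ remains $y$-symmetric if we keep only the diagonals from one class. We choose a class that contains a diagonal of degree $2dk$. Lemma~\ref{lem:order} gives $2dk\leq8k/N+O(1)$, and~\eqref{eq:dN} follows as $k\to\infty$.

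For $N=1$ and $N=2$, this gives the cases i) and ii).

\subsubsection{Exclusion of $N=3$ and $N=4$}
Here $d=1$ and $p_1$ is constant. Let $\deg p_\omega=1$. We first show that the zeros of $G(x/\omega)G^*(x)$ contain a whole orbit $c\mu_N$.

If they do not, Lemma~\ref{lem:lattice}~b) gives a $\theta$-invariant lattice at one point of each orbit, and the operators $\sigma_\rho$ carry it to the other points. By Lemma~\ref{lem:lattice}~a) and c), we obtain $g$ with $\sigma_\rho g=\lambda_\rho g$ and $\theta g=Sg$. Then $S$ is a Laurent polynomial in $x^N$. It is not constant, since $(s-S)g_s=0$ would force $g=0$. But substituting $h=\tau g$ in~\eqref{eq:next} gives
\[
 S=\frac{x(G^*\tau)'}{G^*\tau}+\frac{1}{G^*}\Bigl(\lambda_\omega E(x/\omega)\frac{\tau(x/\omega)}{\tau(x)}-E^*\Bigr).
\]
The right-hand side has poles of order at most $2$ at $0$ and $\infty$. This contradicts $N\geq3$.

Since $v$ is real, $G^*=\bar G$. Therefore $G=G_3(x-x_1)(x-x_2)/x$ with $x_1x_2\neq0$, and the points $\omega x_1,\omega x_2,\bar x_1,\bar x_2$ cover $c\mu_N$.

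Let $V_n=(U_n,B_n,K_n)$ be the $N$-periodic coefficient of $n$ in $v_n$. By~\eqref{eq:pos}, $U_{n+1}K_n\geq0$. The mean of this product over a period is the sum of the following contributions.

If $N=4$ and $\deg p_{-1}=1$, then $\omega=-1$ contributes $-G_1G_3$. Here $G$ is real and $x_2=\pm\ii x_1$. Hence $G_2^2=2G_1G_3$, and the contribution is negative.

If $\deg p_\omega=1$ for $\omega=e^{2\pi\ii/N}$, then $\omega^{\pm1}$ contribute $2|G_3|^2\Re(\omega x_1x_2)$. In this case all four points lie in $c\mu_N$, and $c$ can be taken real. For $N=4$, the four points form the orbit, and their product gives $c^4=|x_1x_2|^2$. For $N=3$, the function $r(x):=-G^*(x)/G(x/\omega)$ satisfies $r(x)r(x/\omega)r(x/\omega^2)=1$ by~\eqref{eq:top}. So its numerator and denominator have equally many zeros in the orbit, hence two each, and $c^3=x_1^3=\bar x_1^3$. It follows that $\omega x_1x_2\in c^2\mu_N$. The value $c^2$ is impossible, since it would give $\omega x_1=\bar x_2$ and $\omega x_2=\bar x_1$. Thus the contribution is negative unless $N=4$ and $x_1x_2=\pm c^2$, when it is zero.

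We are left with $N=4$, $p_{-1}$ constant, $x_1x_2=\pm c^2$, and $U_{n+1}K_n=0$ for all $n$. As $x_1\neq x_2$, we have $x_2=-x_1$. So $V_n=2\Re(G_3\ii^n)\,(x_1x_2,0,1)$. Also $V_0\neq0$, because $u_4\neq u_0$. Therefore
\[
 V_1=V_3=0,\qquad V_0=-V_2=(A,0,B),\qquad AB\neq0.
\]
Taking $m\equiv0\pmod4$ in~\eqref{eq:ext}, we get $Ah_{s-1}+Bh_{s+1}=0$ for large $s\not\equiv2\pmod4$. In particular, $h$ is eventually geometric on the even indices. Taking $m\equiv1$ and $s\equiv0\pmod4$, we get $(v_1-v_3)\cdot\eta_s=0$.

If $B(u_1-u_3)\neq A(\kappa_1-\kappa_3)$, these two equations make $h_{s\pm1}$ fixed multiples of $h_s$ for large $s\equiv0\pmod4$, and $h$ has finite rank. So $B(u_1-u_3)=A(\kappa_1-\kappa_3)$. But~\eqref{eq:pos} for large $n$ gives $Bu_1>0>Bu_3$ and $A\kappa_3>0>A\kappa_1$. This contradiction completes the proof.

\subsection{Proof of Theorem~\ref{thm:h}}

Let $D_s$ be the span of the vectors $v_m-v_{s-m}$, $m\in\Z$. For the three forms in a), these vectors are multiples of a single vector depending only on $s$. Since $v_s\neq v_0$ for $s\geq1$, part a) follows.

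Conversely, suppose that $\dim D_s\leq1$ for all $s\in\Z$, and put $e_n:=v_{n+1}-v_n$. If $D_s=D_{s+1}$, then all $e_n$ lie in $D_s$ and $v$ is collinear. Hence $D_s\cap D_{s+1}=0$. It follows that $e_m\neq0$, since otherwise $v_n-v_m\in D_{m+n}\cap D_{m+n+1}$ for every $n$.

As $v_{n+2}-v_{n-1}$ is parallel to $e_n$, we can write $e_{n-1}+e_{n+1}=t_ne_n$. Then $e_n\times e_{n+1}$ does not depend on $n$, and it is nonzero because $v$ is not collinear. The vector $t_ne_n+t_{n+1}e_{n+1}=v_{n+3}-v_{n-1}$ is parallel to $e_n+e_{n+1}$, so $t_n=t_{n+1}$. Solving the recurrence for $e_n$ gives the three forms in a).

Thus, in case b), there are $m,m'$ such that
\[
 \xi(s):=(v_m-v_{s-m})\times(v_{m'}-v_{s-m'})
\]
is a nonzero Laurent polynomial in $z$ on one parity class. On the other class, define $\xi(s)$ by $(\xi_2,\xi_3)(s):=(\xi_1,\xi_2)(s+1)$ and $(v_s-v_0)\cdot\xi(s)=0$. On each class, clear denominators and cancel common factors, so that $\xi$ is polynomial in $z$ and has no zeros unless it vanishes on the whole class.

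Let $h\neq0$ solve~\eqref{eq:comm}. The first identity in~\eqref{eq:ext} holds for large $s$, since its proof uses only that $v$ is an exponential polynomial. By~\eqref{eq:desc}, $(h_s,h_{s+1})\neq0$ for large $s$. Hence, for large $s$, the vector $\eta_s$ is a nonzero multiple of $\xi(s)$. So $(\xi_1,\xi_2)$ vanishes identically on neither class, and~\eqref{eq:xi} holds for large $s$, hence for all $s$. Moreover, $\xi$ determines the tail of $h$ up to a factor, and~\eqref{eq:desc} determines the rest.

Finally, let $\xi$ be any function as in b). Since $u_s\neq0$, the first identity in~\eqref{eq:xi} gives $(\xi_2,\xi_3)(s)\neq0$ for $s\geq1$. By the second one,
\[
 (\xi_1,\xi_2)(s+1)=\lambda_s\,(\xi_2,\xi_3)(s),
\]
where $\lambda_s\neq0$ for large $s$. Choose a nonzero sequence with $t_s=\lambda_st_{s+1}$ for $s\geq1$. Then $\eta_s:=t_s\xi(s)$ defines a nonzero solution $h$ of~\eqref{eq:comm}.

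\subsection{Proof of Theorem~\ref{thm:askey}}

We use the following properties of the recurrence coefficients in~\cite[Chp.~9]{kls}. The sequences $a_n^2$ and $b_n$ are rational in $n$ for $n\geq1$, and one of two conditions holds.
\begin{enumerate}[(A)]
\item $a_n^2=O(n^2)$ and $b_n=O(n)$.
\item $|a_n|\sim cn^2$ with $c>0$, and $b_n=|a_n|+|a_{n-1}|+O(1)$. The zeros of the rational function $a_n^2$ lie in the half-plane $\Re n<0$, except possibly for one simple real zero.
\end{enumerate}
Condition (B) holds for the Wilson and continuous dual Hahn polynomials, and (A) holds for the other families.

In the cases iii) and iv) of Theorem~\ref{thm:form}, $u_{n+1}\kappa_n$ is a Laurent polynomial in $q^n$ for odd $n$. Being rational in $n$, it is constant. It vanishes at $n=-1$, which contradicts~\eqref{eq:pos}. Hence $Q\subset\{1,-1\}$. It follows that $b_n$ and $P(n):=a_n^2$ are polynomials, with $P(-1)=0$ and $P(0)>0$. Under (B), all zeros of $P$ therefore have a negative real part.

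\subsubsection{The case of nonconstant $b_n$}
Now $\deg p_1$ is $2$ or $4$. If it is $4$, then $Q=\{1\}$, and~\eqref{eq:next} gives $(2sG+E)\cdot\eta_s=0$ for large $s$. So $G$ and $E$ are linearly independent. Their middle coordinates vanish, hence $u_n$ and $\kappa_n$ both have degree at least $3$. This contradicts $\deg P\leq4$.

Thus $\deg p_1=2$, and for large $s$,
\[
 \alpha_1(s)h_{s-1}+\alpha_2(s)h_s+\alpha_3(s)h_{s+1}=0,
\]
with polynomials $\alpha_j$ of degree at most $1$ and $\alpha_2\neq0$.

Suppose that $p_{-1}\neq0$. Its middle coordinate vanishes, so by~\eqref{eq:top}, $h_s=c\lambda^s$ for large $s$ of one parity, with $\lambda\neq0$. Rescaling $h$ and the $\alpha_j$, we may take $\lambda=1$. For $s$ of the other parity, the recurrence gives $h_s=c'+c''/(s+t)$. Here $c''\neq0$ because $h$ has infinite rank, and $\alpha_2$ is a multiple of $s+t$. Now insert this in the recurrence for $s$ of the first parity and compare the poles. We find that $\alpha_1$ is a multiple of $s-1+t$ and $\alpha_3$ is a multiple of $s+1+t$.

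So $(s+t)h_s$ satisfies a three-term recurrence with constant coefficients and a nonzero middle coefficient. But this exponential polynomial contains both bases $1$ and $-1$, which forces the middle coefficient to vanish. Hence $p_{-1}=0$ and $v$ is a quadratic polynomial.

Replacing $w_n,h_s$ by $t^nw_n,t^{-s}h_s$ does not change $\cH$, and it replaces $u_n,\kappa_n$ by $u_n/t,t\kappa_n$. We use this freedom below.

Under (A), $u_n$ is not constant and $\deg P\leq2$. So $u_n$ is quadratic and $\kappa_n$ is constant. We can normalize to $v_n=(-kn(n+\alpha-1),n,-k)$ with $k,\alpha>0$. Then~\eqref{eq:desc} gives $h_s=h_0k^s(\alpha)_s$. The first column of $\cH$ is of the order $k^nn^{(\alpha-1)/2}$, so $k<1$. This is case i).

Under (B), we can normalize to
\[
 u_n=-n(n+\alpha-1),\qquad \kappa_n=-(n+\beta)(n+\gamma),\qquad b_n=-u_n-\kappa_n,
\]
where $\alpha>0$ and $\beta,\gamma$ have positive real parts. Equation~\eqref{eq:desc} becomes
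\[
 (s+\alpha-1)(h_s-h_{s-1})=(s+\beta+\gamma)(h_{s+1}-h_s).
\]
Its solutions are spanned by $1$ and $(\alpha)_s/(\beta+\gamma)_s\asymp s^{-2\delta}$ if $\delta\neq0$. If $\delta=0$, they are spanned by $1$ and $\sum_{j<s}(\alpha+j)^{-1}$. Since $w_n\asymp n^{\delta-1/2}$, a nonconstant solution gives square summable columns exactly in case ii).

\subsubsection{The case of constant $b_n$}
Now (A) holds, so $\cJ$ can be normalized as in iii) or iv). These matrices are proper and have no eigenvalues. The restrictions of $h$ to the even and to the odd indices solve~\eqref{eq:comm} separately. Each of them is zero or has infinite rank. Indeed, a nonzero finite-dimensional column space is invariant under $\cJ$ and would contain an eigenvector.

Suppose that the odd part is nonzero. On the even indices write $(u_n,\kappa_n)=c_0+c_1n+c_2n^2$. Then $c_1+2kc_2$ is orthogonal to $(h_{2k-1},h_{2k+1})$ for large $k$. The vectors $c_1,c_2$ are not both zero, since $u_2\neq u_0$. Hence they are linearly independent. The same orthogonality shows that the corresponding coefficients on the odd indices are $tc_1,tc_2$ for some $t$.

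If $t\neq0$, then $\deg P\geq3$. So $t=0$, which gives $u_{2k}=P(2k-1)/\kappa_1$, $\kappa_{2k}=P(2k)/u_1$ and $\deg P=2$. By~\eqref{eq:desc},
\[
 \left|\frac{\cH_{0,2k+1}}{\cH_{0,2k-1}}\right|=\frac{\sqrt{P(2k-1)P(2k)}}{P(2k)-P(0)}=1-\frac1{2k}+O(k^{-2}).
\]
Thus $|\cH_{0,2k+1}|\asymp k^{-1/2}$, which is not square summable. We conclude that $h_{2k+1}=0$.

The block $(\cH_{2m,2n})$ is a weighted Hankel matrix of infinite rank. It commutes with the corresponding block of $\cJ^2$, which is a Jacobi matrix with a nonconstant diagonal. For $\cJ$ from iii), that block is, after normalization, the matrix from i) with $k=\alpha=1/2$. For $\cJ$ from iv), it satisfies (B), with $\{\alpha,\beta,\gamma\}=\{\frac12,\lambda,\lambda+\frac12\}$, and the choice $\alpha=\lambda+\frac12$ is excluded because it gives $\delta=0$.

By the previous case, the first column of $\cH$ has one possible value for the first $\cJ$ and at most two for the second, up to a factor. A matrix commuting with $\cJ$ is determined by its first column~\cite[Thm.~11]{ss19}. The matrices in iii) and iv) commute with $\cJ$ by~\cite{ss19}, and iv) corresponds to $\alpha=1/2$. The matrix in v) corresponds to $\alpha=\lambda$. It has
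\[
 v_{2i}=(-i,\,0,\,i+\tfrac12),\qquad v_{2i+1}=(i+\lambda,\,0,\,-i-\lambda-\tfrac12),
\]
so that~\eqref{eq:comm} reduces to the valid identity $(k+\lambda)h_{2k}=(k+\lambda+1)h_{2k+2}$. This completes the list.

\subsubsection{The function $f$}
Only ii) and v) remain to be diagonalized. We use the following special case of~\cite[Thm.~13]{ss19}. Let $\cJ$ be proper, with orthonormal polynomials $\hat P_n$, and let $\cH$ commute with $\cJ$ and have square summable columns. If
\begin{equation}\label{eq:f}
 f:=\sum_{n=0}^\infty\cH_{n,0}\hat P_n
\end{equation}
is bounded on the spectrum of $J$, then $H$ is bounded and $H=f(J)$.

In ii), $\cJ$ is proper because $\cJ w=0$ and $w\notin\ell^2(\N_0)$. We follow the computation in~\cite{ks}. In terms of the continuous dual Hahn polynomials $S_n=S_n(x^2;\delta,\beta-\delta,\gamma-\delta)$,
\[
 \hat P_n(\delta^2+x^2)=\frac{w_nS_n}{(\beta)_n(\gamma)_n}.
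\]
The spectrum of $J$ corresponds to real $x$ and to finitely many imaginary $x$ with $|x|<\delta$, see~\cite[\S9.3]{kls}. By~\cite[Eq.~9.3.12]{kls},
\[
 \Phi(t):=\sum_{n=0}^\infty\frac{S_nt^n}{n!\,(\alpha)_n}=(1-t)^{-\delta+\ii x}\,{}_2F_1(\beta-\delta+\ii x,\gamma-\delta+\ii x;\alpha;t).
\]
The singularity at $t=1$ shows that the coefficients are $O(n^{\delta+|\Im x|-1}\log n)$. So~\eqref{eq:f} converges absolutely for $|\Im x|<\delta$, and the beta integral gives
\[
 f(\delta^2+x^2)=\frac{\Gamma(\beta+\gamma)}{\Gamma(\alpha)\Gamma(2\delta)}\int_0^1t^{\alpha-1}(1-t)^{2\delta-1}\Phi(t)\,\dd t.
\]
Termwise integration of the ${}_2F_1$ series and Gauss's sum yield the stated formula, which is bounded on the spectrum.

In v), only the even indices contribute to~\eqref{eq:f}. The sum is therefore the one from ii) with $(\alpha,\beta,\gamma)=(\lambda,\frac12,\lambda+\frac12)$ and $\delta=\frac12$. It remains to use $|\Gamma(\frac12+\ii x)|^2=\pi/\cosh(\pi x)$.

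\subsection{Proof of Theorem~\ref{thm:q}}

The matrix~\eqref{eq:Hq} has the form~\eqref{eq:H} with
\[
 w_n=\frac{q^{n^2+n}}{\sqrt{d_n}},\qquad h_s=q^{-s^2/2-s}(\alpha\beta;q)_s.
\]
Put $\rho:=\alpha\beta/q$ and $e:=(\alpha+\sqrt q)(\beta+\sqrt q)/q$. Then $v_n=\sum_{|j|\leq2}c_jq^{jn}$, where
\[
 c_1=e\,(\rho,\sqrt q,0),\quad c_{-1}=(e,0,0),\quad c_2=-(\rho^2,\rho\sqrt q\,(1+q),q^2),\quad c_{-2}=(-1,0,0).
\]
With $z=q^{m+n}$, we have
\[
 v_m-v_n=\sum_{j=1}^2(q^{jm}-q^{jn})(c_j-z^{-j}c_{-j}).
\]
Since $\sqrt q\,zh_s=(1-\rho z)h_{s-1}$ for $z=q^s$, we get $(zc_1-c_{-1})\cdot\eta_s=0$ and
\[
 (z^2c_2-c_{-2})\cdot\eta_s=(1-\rho z)h_{s-1}\bigl((1+\rho z)-\rho(1+q)z-(1-\rho qz)\bigr)=0.
\]
So $\cH$ commutes with $\cJ$.

The operator $J$ is bounded, with $a_n\to-1$ and $b_n\to0$. The polynomials $\hat P_n$ grow at most exponentially in $n$ on compact sets, while $\cH_{n,0}=O(q^{n^2/2})$. Hence the function~\eqref{eq:f} is entire, and $H=f(J)$. For $j\in\Z$,
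\[
 \lim_{n\to\infty}f(J)_{n,n+j}=\frac1{2\pi}\int_{-\pi}^{\pi}f(-2\cos\varphi)\,e^{\ii j\varphi}\,\dd\varphi.
\]
Indeed, this is clear for polynomials, and it follows for $f$ by uniform approximation. By~\eqref{eq:Hq}, the limit equals $Cq^{j^2/2}/(q;q)_\infty$. Jacobi's triple product identity now gives
\[
 f(-2\cos\varphi)=C\,(-\sqrt q\,e^{\ii\varphi},-\sqrt q\,e^{-\ii\varphi};q)_\infty.
\]
As $f$ is entire, this proves the formula for $H$.

By~\cite[Thm.~2.5]{aw}, the spectrum of $J$ consists of the absolutely continuous part $[-2,2]$ and the eigenvalues $tq^j+t^{-1}q^{-j}$, where $t\in\{\alpha,\beta\}$ and $|t|q^j>1$. It lies in the interval $(-\infty,q^{1/2}+q^{-1/2})$, on which $f'<0$. The description of the spectrum of $H$ follows.

\section{Consequences for special functions}\label{sec:conseq}

If $\mu$ is the measure of orthogonality of the $\hat P_n$, then $H=f(J)$ implies $\cH_{m,n}=\int f\hat P_m\hat P_n\,\dd\mu$. For case v) of Theorem~\ref{thm:askey}, this is a formula for the Meixner--Pollaczek polynomials:
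\[
 \int_{-\infty}^\infty P_m^{(\lambda)}\bigl(x;\tfrac\pi2\bigr)P_n^{(\lambda)}\bigl(x;\tfrac\pi2\bigr)\frac{|\Gamma(\lambda+\ii x)|^2}{\cosh(\pi x)}\,\dd x=\frac{2r_mr_n}{m+n+2\lambda},
\]
where $\lambda>0$, $m+n$ is even, and $r_n:=\epsilon_n\Gamma(\lambda+\frac12+\lfloor n/2\rfloor)/\lfloor n/2\rfloor!$.

Next, let $\alpha,\beta$ be as in Theorem~\ref{thm:q} with $|\alpha|,|\beta|<1$. The continuous dual $q$-Hahn polynomials $p_n=p_n(\cos\varphi;\alpha,\beta,\sqrt q\mid q)$ then satisfy
\[
 \frac{(q,\alpha\beta;q)_\infty}{2\pi}\int_0^\pi p_m\,p_n\left|\frac{(e^{2\ii\varphi};q)_\infty}{(\alpha e^{\ii\varphi},\beta e^{\ii\varphi};q)_\infty}\right|^2\dd\varphi=(-1)^{m+n}q^{(m-n)^2/2}(\alpha\beta;q)_{m+n}
\]
for all $m,n\in\N_0$.

\end{document}
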